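\documentclass{amsart}
\usepackage{amsthm,amssymb,amsmath,hyperref,esint}
\usepackage{tikz}
\usepackage{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\TT}{\mathbb{T}}
\DeclareMathOperator{\dist}{dist}

\title{Intersections of doubling measures via concavity, and applications}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short construction of measures that are $n$-adic doubling for every $n$ and fail to be doubling inside the unit interval. The densities are the powers of one piecewise linear function, and the proof uses only the pigeonhole principle and concavity. This recovers the main theorem of Anderson, Bellah, Markman, Pollard and Zeitlin, and its extension to all bases by Anderson, Phillips, Rudenko and You, with no iterative re-weighting. The estimate that proves the theorem also gives its applications to reverse H\"older and $A_p$ weights, $BMO$, $H^1$ and $VMO$.
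\end{abstract}

\maketitle

\section{Introduction}

Can the doubling property of a measure be detected by testing it on the standard $n$-adic grids for sufficiently many bases $n$? This question belongs to the folklore of harmonic analysis (definitions are in Section \ref{construction}). It has counterparts for the reverse H\"older and Muckenhoupt weights, and for the spaces $BMO$, $H^1$ and $VMO$.

The subject goes back to unpublished work of Jones on $BMO$, reported in \cite{Krantz}. In 2019, Boylan, Mills and Ward \cite{BMW} found a non-doubling measure on $[0,1]$ that is both dyadic and triadic doubling. Anderson and Hu \cite{AH} treated any two primes, and Anderson, Travesset and Veltri \cite{ATV} any two coprime bases. In 2023, Anderson, Bellah, Markman, Pollard and Zeitlin \cite[Theorem 1.1]{ABMPZ} proved that every finite list of bases admits an infinite family of such measures, on $\RR$ and on $[0,1]$. A year later, Anderson, Phillips, Rudenko and You \cite[Theorem 1.1]{APRY} handled all bases at once. They also observed that there are easy examples if doubling is allowed to fail across an integer, such as the density equal to $1$ for $t<0$ and to $t$ for $t>0$. The substance of these theorems is therefore that doubling can fail \emph{inside} $(0,1)$, where the grids have no common endpoint.

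These constructions redistribute mass over many generations of one grid, and then follow the resulting step function through the other grids. In \cite{AH} and \cite{ABMPZ} this is done by the \emph{exhaustion procedure}. The simplest earlier proof that we know, that of \cite{APRY}, has three stages, and the first of them sorts the $n$-adic intervals into five cases according to size and position.

Our main contribution is a proof that needs none of this. It gives the following statement, which contains both of the theorems just cited.

\begin{thm}\label{main theorem}
There is a measurable function $w\colon\RR\to(0,1]$, equal to $1$ outside $(0,\frac14)$, such that the measures $d\mu_\theta=w^\theta\,dt$, $\theta>0$, have the following properties.
\begin{enumerate}
\item Each $\mu_\theta$ is $n$-adic doubling for every $n\ge2$, with constant at most $2(4n)^{2\theta}$.
\item No $\mu_\theta$ is doubling, even if only subintervals of $(0,\frac14)$ are tested.
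\item No two of the $\mu_\theta$ are bounded by constant multiples of each other.
\end{enumerate}
In particular, we obtain an infinite family of examples on each of $\RR$, $[0,1]$ and $\TT=\RR/\ZZ$.
\end{thm}

The graph of $w$ is a horizontal line into which a sequence of lopsided V-shaped notches has been cut. Their lopsidedness destroys doubling. On the other hand, a notch is concave on any interval that does not straddle its vertex, and an infimum of concave functions is concave. This allows one estimate, Proposition \ref{key estimate}, to handle all $n$-adic intervals and all notches together. The same estimate gives short proofs of the applications in \cite[Theorem 1.2]{ABMPZ}; for infinite sets of bases, compare \cite[Theorem 1.3]{APRY}.

\begin{thm}\label{application theorem}
Let $S$ be a nonempty set of integers $n\geq 2$. On both $\RR$ and $\TT$,
\begin{enumerate}
\item $\bigcap_{n\in S}RH_r^n\ne RH_r$ for $1\le r<\infty$;
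\item $\bigcap_{n\in S}A_p^n\ne A_p$ for $1<p\le\infty$;
\item $\bigcap_{n\in S}BMO_n\ne BMO$;
\item $\sum_{n\in S}H^1_n\ne H^1$, provided that $S$ is finite;
\item $\bigcap_{n\in S}VMO_n\ne VMO$.
\end{enumerate}
\end{thm}

Section \ref{construction} sets up the definitions and constructs $w$. Section \ref{all bases} proves the key estimate and Theorem \ref{main theorem}. These two sections rely on no outside results. Theorem \ref{application theorem} is deduced in Section \ref{applications}.

\subsection{Acknowledgement of earlier ideas}
The idea of working near points that are almost powers of several bases is from \cite{ABMPZ}. Our Lemma \ref{points} is their Lemma 3.4, which we prove by Dirichlet's pigeonhole argument in place of the density of orbits in a torus. Passing to all bases by means of bounded modifications that serve longer and longer finite lists is the strategy of \cite{APRY}. A density whose values on the two sides of a point separate, and then reunite at a smaller scale, already appears in \cite{BMW} and \cite{AH}. Our notch may be viewed as the easy example of \cite[Section 2.2]{APRY}, altered to have this feature. Finally, the form of Proposition \ref{key estimate} is that of the $(C,\alpha)$-good functions of Kleinbock and Margulis \cite{KM}. What we add is the piecewise linear profile and the concavity argument.

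\section{Construction of the weight}\label{construction}

We start with the two notions to be compared. All measures are positive and finite on bounded nondegenerate intervals, and $|E|$ is the Lebesgue measure of $E$.

\begin{defn}
A measure $\mu$ is \emph{doubling} if, for some constant $C$, we have $\mu(I_1)\le C\mu(I_2)$ whenever $I_1$ and $I_2$ are adjacent intervals of the same length.
\end{defn}

\begin{defn}
Let $n\ge2$. The \emph{$n$-adic intervals} are the intervals $[jn^m,(j+1)n^m)$ with $j,m\in\ZZ$. Cutting one into $n$ equal parts produces its \emph{children}. A measure $\mu$ is \emph{$n$-adic doubling} with constant $C$ if $\mu(J_1)\le C\mu(J_2)$ whenever $J_1$ and $J_2$ are children of the same $n$-adic interval.
\end{defn}

For $n=1$ this condition is vacuous, so we ignore that base. A \emph{power of $n$} will mean a number $n^m$ with $m\in\ZZ$.

\subsection{Selecting the vertices}

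\begin{lemma}\label{points}
For every integer $k\ge2$ there are arbitrarily small $x>0$ such that each of the integers $n=2,\dots,k$ has a power $y$ with $|y-x|\le x/k^2$.
\end{lemma}

\begin{proof}
For $j\ge1$, let $p_n(j)$ be the power of $n$ for which $2^jp_n(j)\in[1,n)$. Cover $[1,k]^{k-1}$ by finitely many cubes of side $1/k^2$. One of them contains the vector $(2^jp_n(j))_{n=2}^k$ for infinitely many $j$. If $i<j$ are two such indices, then $x=2^{i-j}$ and $y=p_n(j)/p_n(i)$ satisfy
\[
\left|\frac yx-1\right|=\frac{|2^jp_n(j)-2^ip_n(i)|}{2^ip_n(i)}\le\frac1{k^2}.
\]
Fixing $i$ and increasing $j$ makes $x$ as small as we wish.
\end{proof}

For each $k\ge2$ fix such a number $x_k$, with $x_2\le 1/8$ and $x_{k+1}\le x_k/8$.

\subsection{Description of the notches}
The intervals
\[
N_k=\left(x_k-\frac{x_k}{k},\;2x_k\right),\qquad k\ge2,
\]
lie in $(0,\frac14)$, have disjoint closures, and satisfy $|N_k|\le\frac32x_k$. Let $v_k$ be the continuous function on $\RR$ that equals $1$ outside $N_k$, equals $1/k$ at the \emph{vertex} $x_k$, and is affine on the two components of $N_k\setminus\{x_k\}$; see Figure \ref{notch}. Our weight is
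\[
w=\inf_{k\ge2}v_k .
\]
Thus $w=v_k$ on $\overline{N_k}$, and $w=1$ elsewhere.

\begin{figure}[ht]
\begin{tikzpicture}[xscale=1.15,yscale=2.2]
\draw (2.5,0) -- (11.3,0);
\draw[thick] (2.5,1) -- (4,1) -- (5,0.2) -- (10,1) -- (11.3,1);
\draw[dotted] (4,0) -- (4,1);
\draw[dotted] (5,0) -- (5,0.2);
\draw[dotted] (6,0) -- (6,0.36);
\draw[dotted] (10,0) -- (10,1);
\draw[dotted] (2.5,0.2) -- (5,0.2);
\node[left] at (2.5,1) {$1$};
\node[left] at (2.5,0.2) {$1/k$};
\node[below] at (3.8,0) {$x_k-\frac{x_k}{k}$};
\node[below] at (5,-0.02) {$x_k$};
\node[below] at (10,0) {$2x_k$};
\node at (4.5,0.09) {\small $L_k$};
\node at (5.5,0.09) {\small $R_k$};
\end{tikzpicture}
\caption{The notch $v_k$. Doubling will fail on the pairs $L_k$, $R_k$.}
\label{notch}
\end{figure}

We will use three properties of a notch.
\begin{enumerate}
\item[(a)] $v_k$ is concave on $(-\infty,x_k]$ and on $[x_k,\infty)$. Indeed, on each half-line it is the minimum of $1$ and an affine function.
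\item[(b)] $v_k(s)\le2v_k(t)$ whenever $|s-t|\le x_k/k^2$. Indeed, the slopes of $v_k$ are at most $k/x_k$ in absolute value, so $v_k(s)-v_k(t)\le1/k\le v_k(t)$.
\item[(c)] $|\{v_k<\delta\}|\le\delta|N_k|$ for $0<\delta\le1$. Indeed, this set is either empty or an interval of length $\frac{\delta-1/k}{1-1/k}|N_k|$.
\end{enumerate}

\section{One estimate for all bases: the role of concavity}\label{all bases}

A nonnegative concave function on an interval can be much smaller than its supremum only near the endpoints. To be precise, let $g\ge0$ be concave on the closure of a bounded interval $I$. For any $s\in I$, the graph of $g$ lies above the two segments joining $(s,g(s))$ to the endpoints of $I$ on the horizontal axis. Hence $g(t)\ge g(s)\dist(t,\partial I)/|I|$ for all $s,t\in I$, and so
\begin{equation}\label{concave}
\Big|\Big\{t\in I: g(t)<\delta\sup_Ig\Big\}\Big|\le2\delta|I|\qquad(\delta>0).
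\end{equation}
We show that $w$ behaves in the same way on $n$-adic intervals.

\begin{prop}\label{key estimate}
For every $n\ge2$, every $n$-adic interval $I$ and every $\lambda>0$,
\[
\Big|\Big\{t\in I: w(t)<\lambda\sup_Iw\Big\}\Big|\le8n\lambda|I|.
\]
\end{prop}

\begin{proof}
We first move the vertices onto the $n$-adic grid. For $k\ge n$, let $y_k$ be a power of $n$ with $|y_k-x_k|\le x_k/k^2$, and let $u_k(t)=v_k(t+x_k-y_k)$ be the translate of $v_k$ with vertex $y_k$. Put $u=\inf_{k\ge n}u_k$. By (b) we have $u_k/2\le v_k\le2u_k$ for $k\ge n$, while $v_k\ge1/n\ge u/n$ for $k<n$. Therefore
\begin{equation}\label{compare}
u/n\le w\le2u.
\end{equation}

Let $B$ be the set of $k\ge n$ for which $y_k$ is an interior point of $I$. A power of $n$ that is at least $|I|$ is an integer multiple of $|I|$, and so is not interior to $I$. Thus for $k\in B$ we have $y_k\le|I|/n$, and hence $x_k\le2y_k\le|I|$. Since $x_{k+1}\le x_k/8$,
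\begin{equation}\label{short}
\sum_{k\in B}|N_k|\le\frac32\cdot\frac87\,|I|\le2|I|.
\end{equation}
Let $g$ be the infimum of the $u_k$ with $k\ge n$ and $k\notin B$, an empty infimum being $1$. By (a), $g$ is concave on $\overline I$. Also $u\le g\le1$.

Set $\delta=2n\lambda$. We may assume $\delta\le1$, as otherwise there is nothing to prove. If $t\in I$ and $w(t)<\lambda\sup_Iw$, then \eqref{compare} gives $u(t)<\delta\sup_Ig$. So either $g(t)<\delta\sup_Ig$, or $u_k(t)<\delta$ for some $k\in B$. By \eqref{concave}, (c) and \eqref{short}, the set of such $t$ has measure at most
\[
2\delta|I|+\delta\sum_{k\in B}|N_k|\le4\delta|I|=8n\lambda|I|.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{main theorem}]
(1) Let $I$ be an $n$-adic interval, $M=\sup_Iw$ and $\lambda=(4n)^{-2}$. By Proposition \ref{key estimate}, the part of $I$ where $w<\lambda M$ has measure at most $|I|/(2n)$, which is half the length of a child. So every child $J$ of $I$ satisfies
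\[
\tfrac12(\lambda M)^\theta|J|\le\mu_\theta(J)\le M^\theta|J|,
\]
and the measures of two children have ratio at most $2\lambda^{-\theta}=2(4n)^{2\theta}$.

(2) Consider the adjacent intervals $L_k=[x_k-x_k/k,\,x_k)$ and $R_k=[x_k,\,x_k+x_k/k)$. From the definition of $v_k$,
\begin{equation}\label{lopsided}
w\ge\tfrac12\ \text{ on the left half of }L_k,\qquad w\le\tfrac2k\ \text{ on }R_k.
\end{equation}
Hence $\mu_\theta(L_k)/\mu_\theta(R_k)\ge\frac12(k/4)^\theta\to\infty$.

(3) If $\theta<\theta'$, then \eqref{lopsided} gives $\mu_{\theta'}(R_k)/\mu_\theta(R_k)\le(2/k)^{\theta'-\theta}\to0$.
\end{proof}

\begin{rmk}\label{one notch}
The proof of Proposition \ref{key estimate} is unchanged if some of the notches are omitted. In particular, the proposition holds with any single $v_k$ in place of $w$.
\end{rmk}

\begin{rmk}
The constants in Theorem \ref{main theorem}(1) cannot be bounded independently of $n$, by \cite[Theorem 1.2]{APRY}. That paper also constructs measures whose constants grow arbitrarily slowly, a refinement that we do not pursue.
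\end{rmk}

\subsection{The origin and the Hasse principle}
In the analogy with the Hasse principle drawn in \cite{ABMPZ}, the part of a real solution is played by doubling on intervals that contain $0$. Our measures have this property too. Given $r>0$, let $k$ be the least index with $x_k/2<r$. If $r\ge4x_k$, then $w=1$ on $[r/2,r]$. Otherwise, we use that $w=1$ on $[x_k/4,x_k/2]$, a subinterval of $[0,r]$ of length at least $r/16$. Either way $\mu_\theta([0,r])\ge r/16$. Since $w=1$ on $(-\infty,0]$ and $w\le1$ everywhere, every interval $I\ni0$ and its concentric double $2I$ satisfy $\mu_\theta(2I)\le2|I|\le32\mu_\theta(I)$.

\section{Applications}\label{applications}

We first define the classes in Theorem \ref{application theorem}, writing $\fint_I$ for the average over $I$. In each case the $n$-adic class is obtained by allowing only $n$-adic intervals. Weights in $RH^n_r$ are also required to be $n$-adic doubling.

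\begin{defn}
Let $1<r,p<\infty$. A weight $W$ is in $RH_r$ if $(\fint_IW^r)^{1/r}\le C\fint_IW$ for all intervals $I$. It is in $A_p$ if $(\fint_IW)(\fint_IW^{-1/(p-1)})^{p-1}\le C$ for all $I$. We set $RH_1=\bigcup_{r>1}RH_r$ and $A_\infty=\bigcup_{p>1}A_p$.
\end{defn}

\begin{defn}
A function $f$ is in $BMO$ if $\|f\|_{BMO}=\sup_I\fint_I|f-\fint_If|$ is finite. It is in $VMO$ if, in addition, these mean oscillations tend to $0$ uniformly as $|I|\to0$ and, on $\RR$, also as $|I|\to\infty$ and as $\dist(I,0)\to\infty$.
\end{defn}

\begin{defn}
An \emph{atom} is a function $a$ supported on an interval $I$, with $\int a=0$ and $|a|\le1/|I|$. The Banach space $H^1$ consists of the sums $\sum c_ja_j$, where the $a_j$ are atoms and $\sum|c_j|<\infty$. Its norm is the infimum of $\sum|c_j|$ over all such representations.
\end{defn}

We use the classical fact that every weight in $RH_1$ or $A_\infty$ is the density of a doubling measure \cite[Chapter 7]{Grafakos}.

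\begin{proof}[Proof of Theorem \ref{application theorem}]
All the examples below are constant outside $(0,\frac14)$, so the arguments apply to $\RR$ and $\TT$ alike. Let $I$ be an $n$-adic interval and $M=\sup_Iw$.

(1) Proposition \ref{key estimate} with $\lambda=1/(16n)$ gives $M\le32n\fint_Iw$. Together with Theorem \ref{main theorem}(1), this shows that $w\in RH^n_r$ for all $r$ and $n$. Since $\mu_1$ is not doubling, $w\notin RH_1$.

(2) Integrating the distribution function and using Proposition \ref{key estimate}, we get
\begin{equation}\label{negative power}
\fint_I\Big(\frac Mw\Big)^{1/2}\le1+\int_1^\infty\frac{8n}{\tau^2}\,d\tau=1+8n.
\end{equation}
For $1<p<\infty$, it follows that $w^{(p-1)/2}\in A^n_p$ with constant $(1+8n)^{p-1}$. This weight is not doubling, so it is not in $A_\infty$.

(3) Since $0\le\log(M/w)\le2(M/w)^{1/2}$ on $I$, inequality \eqref{negative power} and Remark \ref{one notch} give
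\begin{equation}\label{bmo bound}
\|\log w\|_{BMO_n}\le4(1+8n),\qquad\|\log v_k\|_{BMO_n}\le4(1+8n)\quad(k\ge2).
\end{equation}
By \eqref{lopsided}, the mean oscillation of $\log w$ on $L_k\cup R_k$, where it equals $\log v_k$, is at least $\frac14\log(k/4)$. So $\log w\notin BMO$.

(4) Suppose that $\sum_{n\in S}H^1_n=H^1$. By the open mapping theorem, every atom $a$ can be written as $\sum_{n\in S}F_n$ with $\sum_n\|F_n\|_{H^1_n}\le C$, where $C$ does not depend on $a$. For bounded $f$, the definition of an atom gives $|\int fF_n|\le\|f\|_{BMO_n}\|F_n\|_{H^1_n}$. So by \eqref{bmo bound}, $|\int a\log v_k|$ is bounded uniformly in $a$ and $k$. Now let $L_k'$ be the left half of $L_k$. By \eqref{lopsided}, the atom $a=(2\cdot\mathbf 1_{L_k'}-\mathbf 1_{R_k})/(4|R_k|)$ has $\int a\log v_k\ge\frac14\log(k/4)$, a contradiction for large $k$.

(5) Let $k_j=2^{2^j}$ and $f=\sum_{j\ge2}2^{-j}\log v_{k_j}$. The terms are continuous, have disjoint compact supports, and are bounded in absolute value by $\log2$. For every $n$, the partial sums lie in $VMO_n$, and by \eqref{bmo bound} they converge to $f$ in $BMO_n$. Hence $f\in VMO_n$. However, the mean oscillation of $f$ on $L_{k_j}\cup R_{k_j}$ is at least $2^{-j}\cdot\frac14\log(k_j/4)\ge\frac18\log2$, and the lengths of these intervals tend to $0$. So $f\notin VMO$.
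\end{proof}

\end{document}
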